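\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\De}{\Delta}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}\newcommand{\ze}{\zeta}\newcommand{\tht}{\vartheta}
\newcommand{\st}{\operatorname{st}}\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tp}{\operatorname{top}}\newcommand{\sub}{\sqsubseteq}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\title{Fundamental sequences for iterated collapsing}
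\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilken proved the Bachmann property for Buchholz-style fundamental sequences on
$\tht$-notations that reach the Takeuti ordinal. We remove this bound. For every system
of simultaneously defined $\tht$-functions, with any choice of collapsed ordinals serving
as indices of further $\tht$-functions, we define fundamental sequences by recursion on
terms and prove that they have the Bachmann property and are regular.

Wilken's sequences are the case in which no collapsed ordinal is an index. Other instances
use inaccessible cardinals or Mahlo cardinals of any rank. One computable instance is shown
to exceed the proof-theoretic ordinal of KPM, and the computable instances have no common
bound below $\om_1^{\mathrm{CK}}$.
\end{abstract}

\section{Introduction}

A system of fundamental sequences has the Bachmann property if $\al\{n\}<\be<\al$ implies
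$\al\{n\}\le\be\{0\}$. This condition underlies the monotonicity of subrecursive
hierarchies \cite{S76,BCW94}. We establish it for explicit sequences on notation systems
in which collapsing may be iterated without restriction: a value $\tht_\ka(a)$ can be
the index of a new collapsing function, whose values can be indices again, and so on.

Every countable ordinal carries some Bachmann system \cite{S76}, and such systems can be
obtained from norms by maximizing over finite sets of terms \cite{BCW94}. The issue here
is to find sequences that follow the build-up of the notations, as applications to
Goodstein principles require. Buchholz \cite{B03} gave such sequences for $\tht$ below
the Bachmann--Howard ordinal, and Fern\'andez-Duque and Weiermann \cite{FW24} proved their
Bachmann property. For recent use of $\psi$-based sequences at the level of
$\mathrm{ID}_2$ see \cite{GW26}. The closest earlier work, and the largest range for
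$\tht$-notations known to us, is Wilken's article \cite{W25}, which reaches the ordinal of
$\Pi^1_1\text{-CA}_0$. It treats the simultaneously defined functions $\bar\tht_i$,
$i<\om$, of \cite{WW11} by translating them into stepwise defined ones, and it names
their generalizability as the reason for considering them.

We argue directly with the simultaneous definition and use only two of its features,
conditions (C1) and (C2) below. Theorem \ref{main} gives the Bachmann property for every
system with these features, and Theorem \ref{reg} adds regularity and computability.
The sequences of \cite{W25} are a special case (Theorem \ref{wilken}). Our proof also
replaces an auxiliary lemma of \cite{W25} that is not correct as stated
(Remark \ref{counter}). The general theorems are proved in ZFC. Large cardinals enter only
to produce particular systems.

Several ingredients come from earlier work. Localization is due to Wilken \cite{W07}; we
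recast it in terms of Skolem hulls. Part A3 of Lemma \ref{mainlem} is modelled on
\cite[Lemma 3.10(7)]{W25}. Collapsing functions subject to (C2) are those of Rathjen
\cite{R94} and Arai \cite{A20}, who use additional parameters. The description of an
approximation as the least ordinal of a given degree above a given base resembles
Taranovsky's notation \cite{T}.

\section{Preliminaries}

Let $\mathbb P$ be the class of additive principal numbers. If $\al_1+\ldots+\al_n$ is in
additive normal form, its \emph{initial sums} are the ordinals $\al_1+\ldots+\al_k$ with
$0\le k\le n$. We write $\al=_{\rm NF}\xi+\eta$ if $n>1$, $\eta$ is the last summand and
$\xi$ is the sum of the others.

\subsection{Collapsing systems}

Fix a countable $\tau$ that is $1$ or an epsilon number, and principal numbers
$\tau=\Om_0<\Om_1<\ldots$, called \emph{roots}. Let $\Lambda$ be their supremum.

\begin{defi}\label{system}
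A \emph{collapsing system} consists of a set $R\subseteq\mathbb P\cap\Lambda$ of
uncountable ordinals, called \emph{active} and including $\Om_1,\Om_2,\ldots$, and a
partial function $(\ka,a)\mapsto\tht_\ka(a)<\ka$ on $R\times(0,\Lambda)$, subject to two
conditions. Let $C(a,\ga)$ be the closure of $\ga\cup\tau\cup\{\Om_i\mid i<\om\}$ under
$+$ and under $(\ka,x)\mapsto\tht_\ka(x)$ for $x<a$.
\begin{enumerate}
\item[(C1)] $\tht_\ka(a)$ is defined if and only if $\ka,a\in C(a,\ka)$.
\item[(C2)] If $\ga=\tht_\ka(a)$, then $\ka,a\in C(a,\ga)$ and $C(a,\ga)\cap\ka=\ga$.
\end{enumerate}
Any $\ga<\ka$ with the two properties in (C2) is called \emph{eligible} for $(\ka,a)$.
The \emph{notation system} is $T:=C(\Lambda,0)$.
\end{defi}

\begin{rmk}\label{construct}\rm
Such systems are built by recursion on $a$, starting from regular $\Om_1,\Om_2,\ldots$.
If $\ka$ is regular and $\ka,a\in C(a,\ka)$, the eligible ordinals form a club in $\ka$.
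We may take \emph{any} of them as $\tht_\ka(a)$, and if it is an uncountable regular
cardinal we may declare it active. For instance, we may prescribe for each $(\ka,a)$ a
class of regular cardinals and choose from it whenever it meets the club.
\end{rmk}

The ordinals $\tht_\ka(a)$ are called \emph{values}. By (C2), a value $\al=\tht_\ka(a)$ is
principal, exceeds $\tau$, and is not a root. It lies in $C(a+1,\al)\setminus C(a,\al)$,
and $\ka$ is the least element of $C(a,\al)$ above it. So $\al$ determines its
\emph{stage} $\st(\al):=a$ and its \emph{parent} $\ka$.

Every element of $T$ is therefore an \emph{atom} ($0$, a principal number below $\tau$, or
a root), a \emph{sum} (additively decomposable), or a value, and it is denoted by a unique
term. The \emph{components} of a value are its parent and its stage. Those of a sum are
its proper subsums of consecutive summands. Iterating the parent operation on a value
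produces its \emph{ancestors}, the last of which is a root. The converse notion is
\emph{descendant}.

From now on all ordinals are taken from $T$ unless stated otherwise, and $C(a,\ga)$ stands
for its intersection with $T$. These sets are called \emph{hulls}. By uniqueness of terms,
if $\xi\in C(a,\ga)$ and $\xi\ge\ga$, then the components of $\xi$ are in $C(a,\ga)$, and
$\st(\xi)<a$ in case $\xi$ is a value. We use this without further mention.

Write $\xi\sub\be$ if $\xi=0$ or there is a sequence $\be=\be_0,\ldots,\be_k=\xi$ of
ordinals $\ge\xi$, each a component of the preceding one. This relation is reflexive and
transitive, and every $\be$ has finitely many predecessors. For a value $\al$ let $\al^*$
be the largest $\xi<\al$ with $\xi\sub\al$.

\begin{lem}\label{hull}
\begin{enumerate}
\item If $\xi\sub\be$, then every hull containing $\be$ contains $\xi$.
\item If $\xi\in C(a,\be)$ and every $\rho\sub\xi$ below $\be$ is below $\ga$, then
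$\xi\in C(a,\ga)$.
\item If $\De$ is an initial sum of $a$ and $\De\in C(a+1,\ga)$, then $\De\in C(\De,\ga)$.
\end{enumerate}
\end{lem}
\proof For part 1 let the hull be $C(a,\ga)$. Either $\xi<\ga$, or the witnessing sequence
stays at or above $\ga$. Part 2 is an induction on the build-up of $\xi$. For part 3, every
ordinal in $[\De,a]$ has $\De$ as an initial sum, so it cannot occur as a stage inside the
term $\De$.\qed

\subsection{Localization}

\begin{lem}\label{chain}
Let $\al$ be a value.
\begin{enumerate}
\item If $\tht_\la(d)$ is $\al$ or an ancestor of $\al$, then $\la,d\in C(d,\al)$ and
$C(d,\al)\cap\la\subseteq\al$. Stages strictly decrease in passing from a value to its
parent.
\item $\nu_x(\al):=\min(C(x,\al)\setminus\al)$ is the least ordinal among $\al$ and its
ancestors that is a root or has stage $<x$.
\end{enumerate}
\end{lem}
\proof Part 1 holds for $\al$ itself by (C2). Suppose it holds for $\tht_\la(d)$, and let
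$\la=\tht_{\la'}(d')$. From $\la\in C(d,\al)$ we get $d'<d$ and
$\la',d'\in C(d,\al)\cap C(d',\la)$. Since $C(d,\al)\cap\la\subseteq\al$, Lemma \ref{hull}
gives $\la',d'\in C(d',\al)$. Moreover
$C(d',\al)\cap\la'\subseteq C(d,\al)\cap\la\subseteq\al$ by (C2) for $\la$.
Part 2 follows from part 1.\qed

Let $\mu$ be active. We call $\ga<\mu$ \emph{$(\mu,x)$-closed} if
$C(x,\ga)\cap\mu\subseteq\ga$. Such a $\ga$ is a value, and $[\ga,\mu)$ contains no root.
For any value $\ga<\mu$ with no root in $[\ga,\mu)$, let $\tp_\mu(\ga)$ be the largest
ordinal below $\mu$ among $\ga$ and its ancestors, and put
$d_\mu(\ga):=\st(\tp_\mu(\ga))$.

\begin{lem}\label{loc}
\begin{enumerate}
\item Such a value $\ga$ is $(\mu,x)$-closed if and only if $x\le d_\mu(\ga)$. If it is,
and $\mu\in C(x,\ga)$, then $\mu$ is the parent of $\tp_\mu(\ga)$.
\item An ordinal $\ga<\al=\tht_\ka(a)$ is a descendant of $\al$ if and only if it is
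$(\ka,a)$-closed and $\ka,a\in C(a,\ga)$.
\item If some $(\mu,x)$-closed ordinal is $\le\be<\mu$, then there is a largest one, $u$,
and $u\sub\be$.
\item If $y$ is an initial sum of $d_\mu(\be)$, $\xi\sub y$ and $\xi<\mu$, then
$\xi\sub\be$.
\end{enumerate}
\end{lem}
\proof Part 1 and the forward direction of part 2 follow from Lemma \ref{chain}. For the
converse, $\tp_\ka(\ga)$ has parent $\ka$ and stage $\ge a$ by part 1. The stage is $a$
because $\al\in C(a+1,\ga)$.

For part 3 let $\ga\le\be$ be $(\mu,x)$-closed, and let $u$ be least with $\ga\le u\sub\be$.
It suffices to show that $u$ is $(\mu,x)$-closed. Every $\rho\sub u$ below $u$ is below
$\ga$. Hence $u$ is not a sum, and it is not an atom since atoms below $\mu$ are below
$\ga$. Put $d:=d_\mu(u)$. Then $\tp_\mu(u)\in C(d+1,u)$, and Lemma \ref{hull}(2) yields
$\tp_\mu(u)\in C(d+1,\ga)$. As $\ga$ is $(\mu,x)$-closed, $x\le d$.

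In part 4 we have $\xi\in C(d_\mu(\be),\be)\cap\mu\subseteq\be$. So the sequence from $\be$
through its ancestors to $d_\mu(\be)$, $y$ and $\xi$ stays at or above $\xi$.\qed

\subsection{Systems of fundamental sequences}

We follow \cite{BCW94} and \cite[Section 2.5]{W25}. A system of fundamental sequences has
$0\{n\}=0$ and $(\al+1)\{n\}=\al$, and for limits $\al$ the sequence $\al\{n\}$ increases
strictly to $\al$. It is \emph{Cantorian} if $\al\{n\}=\xi+\eta\{n\}$ for
$\al=_{\rm NF}\xi+\eta$, and $(\nu\cdot\om)\{n\}=\nu\cdot(n+1)$ for $\nu\in\mathbb P$.
Throughout we fix a \emph{base system}: a Cantorian system on $\tau+1$ with the Bachmann
property in which $\al\{0\}\in\mathbb P$ for principal limits $\al$. For $\tau=1$ there is
nothing to choose.

The \emph{norm} $\|\cdot\|$ on $T$ is defined as follows. For $\xi\le\tau$ it is the number
of applications of $\cdot\{0\}$ that lead from $\xi$ to $0$. The norm of a sum is the sum
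of the norms of its summands. Finally $\|\Om_i\|:=i$ for $i>0$ and
$\|\tht_\ka(a)\|:=\|\ka\|+\|a\|+1$.

\subsection{Organization of the article}

The sequences are defined in Section \ref{secfs}, where we also show that they converge.
Section \ref{secb} proves the Bachmann property, and Section \ref{secn} treats regularity
and the Hardy hierarchy. Section \ref{secex} is concerned with particular systems.

\section{Fundamental sequences for $T$}\label{secfs}

It is convenient to put $\tht_{\Om_{i+1}}(0):=\Om_i$, although we do not count this as a
value. A \emph{$\mu$-point of stage $d$} is an ordinal $\tht_\mu(d)$, with this case
included.

Each value will be approximated from a base $b$ by $\mu$-points whose stages approach a
level $\ell$. We first describe these data.

\begin{defi}\label{frame}
A triple $F=(\mu,\ell,b)$ is a \emph{proper frame} if $\mu$ is active, $\ell$ is a limit,
$b$ is $0$ or $(\mu,\ell)$-closed, and
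\begin{enumerate}
\item[(F1)] there is a $(\mu,\ell)$-closed ordinal above $b$, and the least one, $e$,
satisfies $\mu,\ell\in C(\ell,e)$;
\item[(F2)] $x+b<\ell$ whenever $x<\ell$ and $\mu,x\in C(\ell,b)$.
\end{enumerate}
A \emph{degenerate frame} is a triple $(\Om_{i+1},0,b)$ with
$b\in\mathbb P\cap[\Om_i,\Om_{i+1})$. Here $e$ is the least $(\Om_{i+1},0)$-closed ordinal
above $b$, that is, the next principal element of $T$. In both cases $e$ is the
\emph{end} of $F$.
\end{defi}

\begin{defi}\label{frameof}
Let $\al=\tht_\ka(a)$. Write $a=\De+\eta$, where $\eta<\ka$ and all summands of $\De$ are
$\ge\ka$. The triple $F(\al)=(\mu,\ell,b)$ is given by the first clause that applies, with
$\mu:=\nu_\ell(\al)$.
\begin{enumerate}
\item[(i)] If $\ka$ is a value and $a=\st(\ka)+1$, then $\ell$ and $b$ are those of
$F(\ka)$.
\item[(ii)] If $a=a'+1$, then $\ell:=\De$ and $b:=\tht_\ka(a')$.
\item[(iii)] If $\eta$ is $(\ka,a)$-closed and $\ka,\De\in C(a,\eta)$, then $\ell:=\De$ and
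$b:=\eta$.
\item[(iv)] Otherwise $\ell:=a$, and $b$ is the largest $(\ka,a)$-closed ordinal
$\le\al^*$, or $0$ if there is none.
\end{enumerate}
\end{defi}

In (ii), $\tht_\ka(a')$ exists by (C1) and Lemma \ref{hull}(3), or by our convention if
$a'=0$. In (i) we have $\ell\le\st(\ka)$, hence $F(\al)=F(\ka)$.

\begin{lem}\label{data}
Let $\al$ be a value and $F(\al)=(\mu,\ell,b)$.
\begin{enumerate}
\item $\mu$ is an ancestor of $\al$, $\ell$ is an initial sum of $d_\mu(\al)$, and $b<\al$.
If $\al\in C(x,\ga)$ and $\ga\le\al$, then $\mu,\ell,b\in C(x,\ga)$ and $\ell<x$.
\item A $(\mu,\ell)$-closed $\ga<\al$ exceeds $b$ if and only if it is a descendant of
$\al$.
\item $F(\al)$ is a frame. Its end is $\al$ or a descendant of $\al$, so it is $\al$ if
$\al$ is not active.
\end{enumerate}
\end{lem}
\proof We use induction on the build-up of $\al$ and the notation of Definition
\ref{frameof}.

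\case{Case (i).} The descendants of $\ka$, among them $\al$, are $(\mu,\ell)$-closed. By
the i.h.\ they are exactly the $(\mu,\ell)$-closed ordinals in $(b,\ka)$. Each such $\ga$
has $d_\ka(\ga)\ge a$ and $\ka,a\in C(a,\ga)$. If $\ga<\al$, it is therefore a descendant of
$\al$ by Lemma \ref{loc}(2). The remaining claims carry over from $\ka$.

\smallskip
In the other cases part 1 is read off the definition, using $\ell\le d_\mu(\al)\le a$ and,
in (iv), $b\sub\al$. Once part 2 is known, the end $e$ is $\al$ or a descendant of $\al$,
and (F1) follows from Lemmas \ref{chain} and \ref{hull}(3). It remains to check part 2, the
closedness of $b$, and (F2).

\case{Cases (ii) and (iii).} If $b$ is a root, then $a=1$ and $\ka$ is a root, and the
claims are immediate from Lemma \ref{loc}(2). Otherwise $b$ is a descendant of $\ka$, with
$d_\ka(b)=a'$ in (ii) and $d_\ka(b)\ge a$ in (iii). Thus
\begin{equation}\label{samenu}
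\nu_d(b)=\nu_d(\al)\quad\text{for all }d<a\text{ and for }d=\De .
\end{equation}
In particular $b$ is $(\mu,\ell)$-closed. The summands of $\De$ lie in $C(\ell,\al)$ and
exceed $\al$. So they are $\ge\mu$, which gives (F2). Every descendant $\ga$ of $\al$ has
$b\in C(a,\ga)\cap\ka$, so that $b<\ga$.

Conversely let $\ga\in(b,\al)$ be $(\mu,\ell)$-closed and $\de:=\tp_\ka(\ga)=\tht_\la(d)$.
Then $d\ge\De$. Suppose $d<a$. Then $d=\De+\rho$ with $\rho<b$, so $d\in C(d,b)$ by Lemma
\ref{hull}(3). Since $C(d,b)\subseteq C(d,\ga)\subseteq C(d,\al)$ and
$\la=\nu_d(\ga)\ge\ka$, equation (\ref{samenu}) gives $\la=\nu_d(b)\in C(d,b)$. Hence
$\de\in C(d+1,b)$, while $b<\de<\ka$. This forces $d\ge d_\ka(b)$, so we are in (ii) with
$d=a'$. But then $\la=\ka$ and $\de=b$, a contradiction. Thus $d\ge a$. As
$\ka,a\in C(a,\ga)$, Lemma \ref{loc}(2) applies.

\case{Case (iv).} Here $\mu=\ka$. By Lemma \ref{hull}, a $(\ka,a)$-closed $\ga<\al$
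satisfies $\ka,a\in C(a,\ga)$ if and only if $\ga>\al^*$. So part 2 follows from Lemma
\ref{loc}(2). Suppose (F2) fails at $x$. Then $b>0$ and $x=\De+\xi$ with $\xi<b$. Therefore
$\ka,\De\in C(a,b)$ and $\eta\le b$. If $\eta=b$, clause (iii) applies. If $\eta<b$, then
$a\in C(a,b)$, contradicting $b\le\al^*$.\qed

We now define, for limits $\al$, an index range $\cf(\al)\in\{\om\}\cup R$ and
approximations $\al[\ze]$ for $\ze<\cf(\al)$. Note that $\ell$ is a proper subterm of $\al$.

\begin{defi}\label{seq}
Put $0[0]:=0$ and $(\al+1)[0]:=\al$. For a limit $\al$ we proceed by recursion on its
build-up.
\begin{enumerate}
\item For principal $\al\le\tau$ let $\cf(\al):=\om$ and $\al[n]:=\al\{n\}$.
\item For $\al=_{\rm NF}\xi+\eta$ let $\cf(\al):=\cf(\eta)$ and $\al[\ze]:=\xi+\eta[\ze]$.
\item For a root $\al>\tau$ let $\cf(\al):=\al$ and $\al[\ze]:=\ze$.
\item For an active value let $\cf(\al):=\al$ and $\al[\ze]:=\max\{F(\al)[0],\ze\}$.
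\item For any other value let $\al[\ze]:=F(\al)[\ze]$, with the index range of $F(\al)$.
\end{enumerate}
Here the sequence of a frame $F=(\mu,\ell,b)$ is as follows. If $F$ is degenerate, then
$F[n]:=b\cdot(n+1)$ for $n<\om$. If $F$ is proper, put $x':=x$ if $\mu$ is a root and
$x':=\max\{x,\st(\mu)+1\}$ otherwise, and let
\[
F[\ze]:=\begin{cases}\tht_\mu(x_\ze')&\text{if this ordinal exceeds }b,\\
\tht_\mu(x_\ze'+b)&\text{otherwise.}\end{cases}
\]
The ordinals $x_\ze$ depend on $\pi:=\cf(\ell)$.
\begin{enumerate}
\item[(a)] If $\pi<\mu$, then $F$ is called \emph{direct}. Its index range is $\pi$, and
$x_\ze:=\ell[\ze]$.
\item[(b)] If $\pi\ge\mu$, then $F$ is called \emph{diagonal} and its index range is $\om$.
Let $\hat b$ be the largest $(\pi,\ell)$-closed ordinal $\le b$, or $0$ if there is none,
and let $\hat F:=(\pi,\ell,\hat b)$. Set
\[x_n:=\ell[\si_n],\qquad\si_{n+1}:=\hat F[n],\]
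where $\hat F[n]$ is computed from the same $x_n$. The \emph{seed} $\si_0$ is $0$, or
$\hat b$, or the largest root below $\pi$.
\end{enumerate}
\end{defi}

We fix a seed for each diagonal frame. All results hold for any such choice. In arguments
about $F$, the triple $\hat F$ always carries the seed of $F$. If $\pi=\mu$, then
$\hat F=F$.

\begin{rmk}\rm
Let $\tau=1$, $\Om_1=\aleph_1$, and let $\Om_2=M$ be weakly Mahlo. Let $\tht_M(a)$ be the
least regular eligible ordinal and declare it active. Let all other values be least
eligible and inactive. Then $\tht_M(n)=\aleph_{n+1}$,
$\ka:=\tht_M(\om)=\aleph_{\om+1}$, and $\aleph_\om=\tht_\ka(\om+1)$. The last two ordinals
share the frame $(M,\om,0)$, so $\aleph_\om[n]=\aleph_{n+2}$. Clause 4 gives
$\aleph_{n+3}[0]=\aleph_{n+2}$. With $\aleph_{n+3}[0]=0$, as in \cite{W25}, the Bachmann
property would fail at $\aleph_\om$.
\end{rmk}

Call a hull $C(a,\ga)$ \emph{full} for a proper frame $(\mu,\ell,b)$ if $a\ge\ell$,
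$\ga\le\mu$, and it contains $\mu,\ell,b$. The next lemma shows in particular that
Definition \ref{seq} never leaves the domains of the $\tht$-functions.

\begin{lem}\label{mainlem}
Let $\al$ be a limit and $\ze<\cf(\al)$.
\begin{enumerate}
\item[A1.] $\al[\ze]$ is defined, less than $\al$, and weakly increasing in $\ze$.
\item[A2.] If $\cf(\al)>\om$, then $\cf(\al)\sub\al$.
\item[A3.] A hull that contains $\ze$ and meets $[\al[\ze],\al]$ contains $\al[\ze]$.
\item[A4.] If $\cf(\al)>\om$ and $\al[\ze]\le\be<\al$, then $\ze\le\xi<\cf(\al)$ for some
$\xi\sub\be$.
\end{enumerate}
Let $F=(\mu,\ell,b)$ be a proper frame with end $e$, and let $\ze$ be in its index range.
\begin{enumerate}
\item[B1.] $F[\ze]$ is defined, and it lies in every full hull that contains $\ze$.
\item[B2.] $F[\ze]$ is the least $\mu$-point above $b$ of stage $\ge x_\ze$. It is less
than $e$ and weakly increasing in $\ze$.
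\item[B3.] If $F[\ze]$ is a value and $F[\ze]\le\be<e$, there is $u\sub\be$ with
$u\ge F[\ze]$ and $\tp_\mu(u)=\tht_\mu(d)$, where $\st(F[\ze])\le d<\ell$ and
$d\in C(\ell,e)$.
\item[B4.] A hull that contains $\ze$ and meets $[F[\ze],e)$ contains $F[\ze]$.
\item[B5.] If $F$ is diagonal, then $\hat F$ is a proper frame with end $\hat e\ge e$.
\end{enumerate}
\end{lem}
\proof We derive part B from part A for $\ell$ and its subterms, and then part A for $\al$
from part B for $F(\al)$. The lemma follows by induction on the build-up of terms.

\case{Part B.} Let $\pi:=\cf(\ell)$. We begin with B5. By A2, $\pi\in C(\ell,e)$, and the
last summand of $\ell$ is $\ge\pi$. The latter gives (F2) for $\hat F$. By (C1),
$\tht_\pi(\ell+\hat b)$ exists, and it is $(\pi,\ell)$-closed and above $\hat b$. So
$\hat e$ exists. A $(\pi,\ell)$-closed ordinal below $e$ is $(\mu,\ell)$-closed, hence
$\le b$, hence $\le\hat b$. Thus $\hat e\ge e$, and (F1) follows. As $\pi\sub\ell$ and
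$\hat b\sub b$, a hull that is full for $F$ is full for $\hat F$.

For direct $F$ put $\hat e:=e$. For diagonal $F$ we argue by side induction on $\ze=n$, for
$F$ and $\hat F$ together. Write $x:=x_\ze$.

\case{Step 1.} \emph{We have $x<\ell$, and a hull containing $\ze$ contains $x$ provided
that it is full or meets $[x,\ell)\cap C(\ell,\hat e)$.}

For direct $F$ this is A1 and A3. Let $F$ be diagonal. Then $\si_n<\hat e$, and $\si_n$
lies in every full hull and in every hull that meets $[\si_n,\hat e)$. For $n>0$ this is
the side i.h. For $n=0$ it is trivial unless $\si_0=\hat b>0$, when it follows from Lemma
\ref{loc}(3). By A3, full hulls contain $x=\ell[\si_n]$. Now suppose a hull contains some
$y\in[x,\ell)\cap C(\ell,\hat e)$. By A4 there is $\xi\sub y$ with $\si_n\le\xi<\pi$. Since
$\xi\in C(\ell,\hat e)$, we have $\xi<\hat e$. So the hull contains $\si_n$, and by A3 it
contains $x$.

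\case{Step 2.} \emph{We have $x\in C(x,\mu)$.}

Suppose not, and let $y:=\min(C(x,\mu)\setminus x)$. Then $C(y,\mu)=C(x,\mu)$. The hull
$C(\ell,\mu)$ is full and contains $\ze$, so it contains $x$. Therefore $y<\ell$. If
$\pi\le\mu$, then $x=\ell[\si]$ for some $\si<\mu$, and A3 gives $x\in C(x,\mu)$. If
$\pi>\mu$, then $\mu\in C(\ell,\hat e)\cap\pi$, so $\mu<\hat e$ and $y\in C(\ell,\hat e)$.
Now Step 1 gives $x\in C(x,\mu)$. Either way we have a contradiction.

\case{Step 3:} B1 and B2. By Step 2 and (C1), $\tht_\mu(x')$ and $\tht_\mu(x'+b)$ are
defined. By (F1), $x'<\ell$. If $\tht_\mu(x')\le b$, then $\mu,x'\in C(\ell,b)$, so
$x'+b<\ell$ by (F2). Hence $F[\ze]=\tht_\mu(z)>b$ for some $z<\ell$, and B1 follows from
Step 1. The hull $C(\ell,e)$ is full. It contains $\ze$, because for direct $F$ with
$\pi>\om$ we have $\pi\in C(\ell,e)\cap\mu\subseteq e$. Thus
$F[\ze]\in C(\ell,e)\cap\mu\subseteq e$.

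For minimality let $\ga=\tht_\mu(d)\in(b,e)$ with $d\ge x$. Then $d<\ell$. If $d=0$, then
$x=b=0$ and $\ga=F[\ze]$. Otherwise consider $H:=C(d,\ga)\subseteq C(\ell,e)$, which
contains $\mu$ and $d$. It also contains $\ze$: for direct $F$ with $\pi>\om$, A4 provides
$\xi\sub d$ with $\ze\le\xi<\mu$, and $\xi<\ga$ by (C2). By Step 1, $x\in H$. So $z\in H$
and $x'\le d$. If $z<d$, then $F[\ze]\in H\cap\mu\subseteq\ga$, and if $z=d$ we have
equality. If $d<z$, then $z=x'+b$ and $d=x'+\rho$ with $\rho<b$. In that case
$\mu,d\in C(\ell,b)$, so $\ga<b$, which is false.

Monotonicity follows from minimality and A1. For diagonal $F$ we use in addition that
$\si_0\le\si_1$, and hence inductively $\si_n\le\si_{n+1}$.

\case{Step 4:} B3 and B4. For B3 let $u$ be the largest $(\mu,z)$-closed ordinal $\le\be$.
Then $F[\ze]\le u\sub\be$ and $\mu\in C(z,u)$. By Lemma \ref{loc}(1),
$\tp_\mu(u)=\tht_\mu(d)$ with $d\ge z$. Since $b<u<e$, we have $d<\ell$, and
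$d\in C(d,u)\subseteq C(\ell,e)$.

For B4 let the hull $C(a,\ga)$ contain $\ze$ and $\be\in[F[\ze],e)$. We may assume that
$F[\ze]$ is a value and $\ga\le F[\ze]$. With $u,d$ as in B3, the hull contains $\mu$ and
$d$, and $z\le d<a$. It contains $x$ by Step 1, and $b$ because $b\sub\be$ by Lemma
\ref{loc}(3). So it contains $z$ and $F[\ze]$.

\case{Part A.} For atoms the claims are clear. If $\al=_{\rm NF}\xi+\eta$, every
$\be\in[\al[\ze],\al]$ is $\xi+\be'$ with $\eta[\ze]\le\be'\le\eta$ and $\xi,\be'\sub\be$,
so the i.h.\ for $\eta$ applies. Let $\al$ be a value with frame $F=(\mu,\ell,b)$ and end
$e\le\al$. Then A1 follows from B2, or is obvious if $F$ is degenerate.

If $\al$ is active, A2 is trivial and A4 holds with $\xi:=\be$. If $\al$ is inactive and
$\cf(\al)>\om$, then $F$ is direct, and A2 follows from A2 for $\ell$ and Lemma
\ref{loc}(4). In A4 we may assume $\ze>0$. Then $x_\ze>0$ by A4 for $\ell$, so $F[\ze]$ is
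a value. Take $u,d$ from B3, apply A4 for $\ell$ to $d$, and use Lemma \ref{loc}(4).

For A3 we may assume that $\al[\ze]=F[\ze]$, with $\ze=0$ if $\al$ is active, and that the
hull is $C(a,\ga)$ with $\ga\le F[\ze]$. Let $\be\in[F[\ze],\al]$ belong to it. If $\be<e$,
apply B4, or note for degenerate $F$ that $b$ is the first summand of $\be$. If $\be\ge e$,
the hull contains the largest $(\mu,\ell)$-closed $u\le\be$. By Lemma \ref{data}(2), $u$ is
$\al$ or a descendant of $\al$. So the hull contains $\al$, and Lemma \ref{data}(1) and B1
finish the proof.\qed

By A4, the approximations of an $\al$ with $\cf(\al)>\om$ are cofinal in $T\cap\al$. For
the remaining limits we have a quantitative statement.

\begin{lem}\label{conv}
If $\cf(\al)=\om$ and $\al[n]\le\be<\al$, then $n<\|\be\|$.
\end{lem}
\proof We use induction on the build-up of $\al$. Let $\al\le\tau$ be principal. By the
Bachmann property of the base system, iterating $\cdot\{0\}$ on $\be$ passes through
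$\al\{n\},\ldots,\al\{0\}$, and $\al\{0\}>0$. Sums are handled by the i.h. If $F(\al)$ is
degenerate, then $\be$ has at least $n+1$ summands.

For a proper frame $F$ with index range $\om$ we show that $F[n]\le\be<e$ implies
$n<\|\be\|$, by side induction on $n$ for $F$ and $\hat F$ together. Suppose first that
$F[n]$ is a root, so that $x_n=0$. For direct $F$ this contradicts the i.h.\ for $\ell$.
For diagonal $F$, A4 gives $\si_n=0$, so $n=0<\|\be\|$. Otherwise B3 provides
$d\in[x_n,\ell)\cap C(\ell,e)$ with $\|d\|<\|\be\|$. For direct $F$ the i.h.\ gives
$n<\|d\|$. For diagonal $F$, A4 gives $\xi\sub d$ with $\si_n\le\xi<\hat e$, and
$n\le\|\xi\|\le\|d\|$ by the side i.h.\qed

\begin{defi}
Let $\mathring T$ consist of $0$, the successors in $T$, and the limits $\al$ with
$\cf(\al)=\om$. For such a limit let $(\al\{n\})_{n<\om}$ be the sequence
$(\al[n])_{n<\om}$ with repetitions deleted. For $0$ and successors let
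$\al\{n\}:=\al[0]$.
\end{defi}

By A1 and Lemma \ref{conv}, the sequence $\al\{n\}$ of a limit is strictly increasing and
cofinal in $T\cap\al$. Moreover $\al\{0\}=\al[0]$ and $\al\{n\}\ge\al[n]$.

\section{Bachmann property for $\mathring T$}\label{secb}

We first collect lower bounds for $\be[0]$. For a value $\be$, active or not, we have
$\be[0]=F(\be)[0]$. For a sum, $\be[0]$ is at least the first summand.

\begin{lem}\label{lower}
\begin{enumerate}
\item If $\be$ is a descendant of a value $\de$, then $\be[0]\ge\de[0]$. If
$\Om_i<\be<\Om_{i+1}$, then $\be[0]\ge\Om_i$.
\item Let $u<\be<\mu$, let $\be$ be a value, and let $\de:=\tp_\mu(\be)$ have frame
$(\mu',y,b')$. If $u$ is $(\mu,y)$-closed and $\tp_\mu(u)\ne\de$, then $u\le b'\le\be[0]$.
\item If $u<\be<\mu$, and $u$ is $(\mu,x)$-closed while $\be$ is not, then $u\le\be[0]$.
\end{enumerate}
\end{lem}
\proof For part 1 it suffices to consider a value $\be$ and its parent $\ka$. In clause (i)
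of Definition \ref{frameof}, $\be[0]=\ka[0]$. In the other clauses $\be[0]$ is at least
some descendant of $\ka$ or some $\ka$-point. If $\ka=\Om_{i+1}$, these are $\ge\Om_i$. If
$\ka$ is a value, they are at least the end of $F(\ka)$ by Lemma \ref{data}(2), and this
end exceeds $\ka[0]$.

In part 2, $C(y,u)$ does not meet $[u,\de)$, and $C(y,\de)$ does not meet $[\de,\mu')$. So
$u$ is $(\mu',y)$-closed. It is not a descendant of $\de$, hence $u\le b'$ by Lemma
\ref{data}(2). Also $b'\le\de[0]\le\be[0]$ by part 1.

Part 3 is clear if $\be$ is a sum. If $\be$ is a value, part 2 applies since
$y\le d_\mu(\be)<x\le d_\mu(u)$.\qed

The next lemma moves a failure of the Bachmann property from a frame to its level.

\begin{lem}\label{transfer}
Let $F=(\mu,\ell,b)$ be a proper frame with end $e$, and suppose $\be[0]<F[\ze]<\be<e$.
Then $\be$ is a value, and $d_\mu(\be)$ has an initial sum $y\in C(\ell,e)$ with
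$y[0]<x_\ze<y<\ell$.
\end{lem}
\proof Put $\ga:=F[\ze]$. As $\ga$ is principal, $\be$ is not a sum, so it is a value. By
Lemma \ref{lower}(1), $\ga$ is not a root. Let $\de:=\tp_\mu(\be)$ have frame
$(\mu',y,b')$. Since $b<\be<e$, we have $y\le\st(\de)<\ell$.

We have $\tp_\mu(\ga)=\ga\neq\de$ and $\be[0]<\ga$. By Lemma \ref{lower}(2), $\ga$ is not
$(\mu,y)$-closed, that is, $y>\st(\ga)\ge x_\ze$. Therefore
$\mu\in C(\st(\ga),\ga)\subseteq C(y,\de)$, and $\mu'=\nu_y(\de)\le\mu$. As the parent of
$\de$ is $\ge\mu$, we get $\mu'=\mu$. So $y$ is an initial sum of
$d_\mu(\be)\in C(\ell,e)$.

If $b>0$, then $d_\mu(b)\ge\ell>\st(\de)$, and Lemma \ref{lower}(2) gives $b\le b'$. By B2
and A1, $\de[0]$ is thus a $\mu$-point above $b$ of stage $\ge y[0]$. If $y[0]\ge x_\ze$,
minimality of $\ga$ would yield $\ga\le\de[0]\le\be[0]$. Hence $y[0]<x_\ze$.\qed

\begin{theo}\label{main}
Let $T$ be the notation system of any collapsing system over any base system.
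\begin{enumerate}
\item If $\al\in T$ is a limit and $\be[0]<\al[\ze]<\be<\al$, then $\cf(\al)>\om$, and
there is $\xi\sub\be$ with $\xi[0]<\ze<\xi<\cf(\al)$.
\item If $\al\in\mathring T$, $\be\in T$ and $\al\{n\}<\be<\al$, then $\al\{n\}\le\be[0]$.
In particular $(\mathring T,\cdot\{\cdot\})$ has the Bachmann property.
\end{enumerate}
\end{theo}
\proof Part 2 is immediate from part 1, which we prove by induction on the build-up of
$\al$. For principal $\al\le\tau$ the hypothesis contradicts the choice of the base system.
For a root $\al>\tau$ take $\xi:=\be$. If $\al=_{\rm NF}\al'+\eta$, then $\be=\al'+\be'$
with $\be'[0]<\eta[\ze]<\be'<\eta$, and the i.h.\ applies.

Now let $\al$ be a value with frame $F=(\mu,\ell,b)$ and end $e$. We first examine the
situation
\begin{equation}\label{cross}
\be[0]<F[\ze]<\be<e.
\end{equation}

\case{Case 1:} $F$ is degenerate. Then $F[\ze]$ is a proper initial sum of $\be$, so
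(\ref{cross}) is impossible.

\case{Case 2:} $F$ is direct. Apply the i.h.\ for $\ell$ to the ordinal $y$ of Lemma
\ref{transfer}. We get $\cf(\ell)>\om$ and $\xi\sub y$ with
$\xi[0]<\ze<\xi<\cf(\ell)<\mu$. By Lemma \ref{loc}(4), $\xi\sub\be$.

\case{Case 3:} $F$ is diagonal. We show by side induction on $\ze=n$, for $F$ and $\hat F$
together, that (\ref{cross}) is impossible. Lemma \ref{transfer} and the i.h.\ for $\ell$
give $\xi\in C(\ell,\hat e)$ with $\xi[0]<\si_n<\xi<\cf(\ell)$. Hence $\xi<\hat e$. For
$n>0$ this contradicts the side i.h.\ for $\hat F$. For $n=0$ it is absurd if $\si_0=0$.
It contradicts Lemma \ref{lower}(1) if $\si_0$ is a root, and Lemma \ref{lower}(3) if
$\si_0=\hat b>0$.

\smallskip
This settles inactive $\al$, for which $e=\al$. Let $\al$ be active. If $\al[\ze]=\ze$,
take $\xi:=\be$. Otherwise $\al[\ze]=F[0]$, and we show that the hypothesis cannot hold.
The three cases exclude (\ref{cross}) for the index $0$, so $e\le\be<\al$. If $\be$ is
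$(\mu,\ell)$-closed, it is a descendant of $\al$, and $\be[0]\ge F[0]$ by Lemma
\ref{lower}(1). If it is not, then $\be[0]\ge e>F[0]$ by Lemma \ref{lower}(3).\qed

\begin{rmk}\label{counter}\rm
For $\cf(\al)>\om$ the exception allowed in part 1 does occur. In the notation of
\cite{W25}, with $\tau=1$, let $\De=\tht_1(\Om_1)$ and $\Gamma=\tht_1(\om)$. Then
\[\Gamma[0]=\tht_1(1)<\De[2]=\tht_1(2)<\Gamma<\De .\]
This contradicts Lemma 4.1 of \cite{W25} as stated, which would give
$\De[2]\le\Gamma[0]$. Part 1 supplies the missing side condition. The main theorem of
\cite{W25} remains true, by Theorem \ref{wilken} below.
\end{rmk}

\section{Norms, regularity, and Hardy hierarchy}\label{secn}

The following comparison is standard for functions satisfying (C2), cf.\ \cite{R94,A20}.

\begin{lem}\label{comp}
For values $\al=\tht_\ka(a)$ and $\be=\tht_\la(c)$ we have $\al<\be$ if and only if one of
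the following holds:
\begin{enumerate}
\item $\ka\le\be$;
\item $\al\le\be^*$;
\item $a<c$, $\al<\la$, and $\ka,a\in C(c,\be)$.
\end{enumerate}
Here $\be^*$ is the largest $\rho<\la$ with $\rho\sub\la$ or $\rho\sub c$.
\end{lem}
\proof Sufficiency and the description of $\be^*$ follow from (C2). Suppose
$\be^*<\al<\be<\ka$. By Lemma \ref{hull}(2), $\la,c\in C(c,\al)$. If $c<a$, then
$\be\in C(a,\al)\cap\ka\subseteq\al$. If $c=a$, then $\la\in C(a,\al)$ and
$\ka\in C(c,\be)$, so $\ka=\la$ and $\al=\be$. Both are false. Thus $a<c$, and condition 3
holds.\qed

Call a collapsing system \emph{minimal} if every inactive value is the least eligible
ordinal, with eligibility taken among all ordinals as in Definition \ref{system}. Call it
\emph{computable} if $\tau=1$ and it is decidable which of its value terms are active. Put
$o(T):=T\cap\min(R\cap T)$.

\begin{theo}\label{reg}
\begin{enumerate}
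\item If $\al\in\mathring T$ is a limit and $\be\in T\cap\al$, then $\be<\al\{\|\be\|\}$.
For $\tau=1$, only finitely many elements of $T$ have any given norm.
\item For a minimal system, $o(T)$ is a countable ordinal contained in $\mathring T$, and
$\cdot\{\cdot\}$ is a Cantorian Bachmann system on it.
\item For a computable system, the set of terms, its order, and $(\al,n)\mapsto\al\{n\}$
are computable.
\end{enumerate}
\end{theo}
\proof Part 1 follows from Lemma \ref{conv} and the definition of the norm.

For part 2 let $\ga$ be the least ordinal outside $T$, and let $\al$ be the least element
of $T$ above $\ga$. As $\ga$ is principal, $\al$ is not a sum. If $\al$ were an inactive
value $\tht_\ka(a)$, then $\al^*<\ga$, and Lemma \ref{hull}(2) would make $\ga$ eligible
for $(\ka,a)$. So $\al$ is active and $o(T)=\ga$. By A2, $o(T)\subseteq\mathring T$.
Finally, a value $\nu\cdot\om<o(T)$ with $\nu\in\mathbb P$ is not a limit of principal
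numbers. Its frame is therefore degenerate, with base $\nu$.

For part 3, a value whose last ancestor is $\Om_{i+1}$ lies in $(\Om_i,\Om_{i+1})$. Lemma
\ref{comp} reduces the comparison of two values to comparisons of shorter terms. Membership
in a hull is decided by descending through components, and (C1) then decides which
expressions are terms. By Lemma \ref{loc}, Definitions \ref{frameof} and \ref{seq} only
require the inspection of finitely many subterms.\qed

For $\al<o(T)$ in a minimal system define $H_0(n):=n$ and $H_\al(n):=H_{\al\{n\}}(n+1)$ for
$\al>0$. The monotonicity properties of Hardy hierarchies over regular Bachmann systems
\cite{BCW94}, as recalled in \cite[Section 5]{W25}, now apply.

\begin{cor}
Let $\tau=1$. Every $H_\al$ is strictly increasing. If $\be<\al$ and $\|\be\|\le n$, then
$H_\be(n+1)\le H_\al(n)$.
\end{cor}

\section{Fundamental sequences for particular systems}\label{secex}

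\subsection{The systems $\bar T^\tau$}

\begin{theo}\label{wilken}
Let $R=\{\Om_1,\Om_2,\ldots\}$ and $\tht_{\Om_{i+1}}=\bar\tht_i$, with $\bar\tht_i$ as in
\cite{WW11,W25}. This is a collapsing system with $T=\bar T^\tau$. For a suitable choice of
seeds, $\al[\ze]$ agrees with \cite[Definition 6.7]{W25} for all $\al,\ze\in T$ for which
it is defined.
\end{theo}
\proof For $a>0$ and $\Om_i<\ga\le\Om_{i+1}$, the set $C(a,\ga)$ of Definition
\ref{system} is the set $\bar C_i(a,\ga)$ of \cite{W25}. This gives (C1), (C2) and
$T=\bar T^\tau$.

Let $\al=\bar\tht_i(\De+\eta)$ have localization $(\al_0,\ldots,\al_m)$ and support term
$\underline\al$ in the sense of \cite{W25}. Clause (i) of Definition \ref{frameof} never
applies. Clause (iii) is the fixed point condition $F_i(\De,\eta)$, by
\cite[Proposition 2.17]{W25}. In (ii) and (iii) we have $b=\underline\al$. In (iv) we have
$b=\al_{m-1}$ if $m>1$ and $b=0$ otherwise, by \cite[Lemma 2.21]{W25}.

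Degenerate frames correspond to clause 3.2.1 of \cite[Definition 6.7]{W25}, direct frames
to 3.1 and 3.2.3, and diagonal frames to 3.2.2. In 3.2.2.1 take the seed $\underline\al$.
In 3.2.2.2 take the seed $\Om_j$ if $\De=\Om_{j+1}$, and $0$ otherwise. By induction on
terms and on $n$, the approximations of \cite{W25} then have the form $\bar\tht_i(x_\ze)$
or $\bar\tht_i(x_\ze+b)$.

It remains to see that $b$ is added in the same cases. We use \cite[Lemma 3.10]{W25},
transferred to $\bar T^\tau$ by \cite[Theorem 6.8]{W25}. Where $b>0$ is added, part 1 of
that lemma says that the $\bar\tht_i$-subterms of $x_\ze$ are below $b$, so
$\bar\tht_i(x_\ze)<b$. Where it is not added, we have $\bar\tht_i(x_\ze)>b$. This follows
from $\al[0]\ge\al_{m-1}$ (part 5) or, if the seed is $b$, from A4.\qed

The stepwise defined systems of \cite{W25} are covered through the same isomorphism.

\subsection{Beyond KPM}

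Call an uncountable regular cardinal \emph{$r$-Mahlo} if for every $s<r$ the $s$-Mahlo
cardinals are stationary in it. Thus $1$-Mahlo means weakly Mahlo.

Let $\tau=1$, let $K:=\Om_1$ be $2$-Mahlo, and put $\Theta:=\tht_{\Om_2}(K)$. Following
Remark \ref{construct}, let $M':=\tht_K(\Theta)$ be the least eligible weakly Mahlo
cardinal, and let each $\tht_{M'}(a)$ be the least eligible uncountable regular cardinal.
These values are active. All others are least eligible and inactive. The resulting system
$T_{\rm M}$ is minimal and computable.

\begin{theo}\label{kpm}
$o(T_{\rm M})$ exceeds the proof-theoretic ordinal of {\rm KPM}.
\end{theo}
\proof We embed the notation system of Buchholz \cite{B93} and first recall what is needed
from there. It uses a weakly Mahlo cardinal $M$ and functions $\psi_\ka$ for uncountable
regular $\ka\le M$. The hull $B(a,\ga)$ is the closure of $\ga\cup\{0,M\}$ under $+$, the
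Veblen function $\varphi$, and those $\psi_\ka(x)$ with $x<a$ and
$\ka,x\in B(x,\psi_\ka(x))$. The ordinal $\psi_\ka(a)<\ka$ is strongly critical and equals
$B(a,\psi_\ka(a))\cap\ka$. It is regular exactly if $\ka=M$, and $\psi_M(0)=\aleph_1$.

Let $B:=\bigcup_aB(a,0)$. Each principal element of $B$ other than $M$ has a unique normal
form, either $\varphi\xi\eta$ with $\xi,\eta<\varphi\xi\eta$, or $\psi_\ka(a)$ with
$\ka,a\in B(a,\psi_\ka(a))$. Hulls are closed under components above their parameters, as
in Section 2. The order type of $B\cap\aleph_1$ exceeds
$\psi_{\aleph_1}(\varepsilon_{M+1})$, which is an upper bound for the ordinal of KPM. The
proof of Lemma \ref{comp} applies verbatim to $\psi$-terms.

For $x<K$ put $\chi(x):=\tht_{\Om_2}(x)$. This is a strictly increasing sequence of
principal numbers in $[K,\Theta)$. Define $f:B\to T_{\rm M}\cap K$ summand by summand on
sums, and by
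\[
f(0)=0,\quad f(M)=M',\quad
f(\varphi\xi\eta)=\tht_K\bigl(\chi(f\xi)+f\eta\bigr),\quad
f(\psi_\ka(a))=\tht_{f\ka}(ga),
\]
where $ga:=\Theta+1+fa$. We show that $f\al$ and $f\be$ are defined and that $\al<\be$
implies $f\al<f\be$. The main induction is on the larger and the side induction on the
smaller of the two term lengths. Induction on $\xi$ shows that
\begin{equation}\label{hulltr}
\xi\in B(c,\ga)\quad\Longrightarrow\quad f\xi\in C(gc,f\ga),
\end{equation}
provided $f$ respects the comparisons of subterms of $\xi$ with $c$ and with $\ga$. Here we
use that images of Veblen terms have stages below $\Theta$. If $\psi_\ka(a)$ is in normal
form, then $f\ka$ is active, and (\ref{hulltr}) with $c=a$ and $\ga=\ka$ verifies (C1). For
Veblen terms (C1) is obvious. So the images are defined, and it suffices to compare
principal $\al<\be$.

\case{Case 1:} $\be=\varphi\xi\eta$. By (C2), $f\xi,f\eta<f\be$, so the i.h.\ settles the
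case $\al\le\max\{\xi,\eta\}$. Otherwise $\al=\varphi\xi'\eta'$, where $\xi',\eta'<\be$ and
$(\xi',\eta')$ precedes $(\xi,\eta)$ lexicographically. Then $f\al$ lies in
$C(\st(f\be),f\be)\cap K$, so $f\al<f\be$.

\case{Case 2:} $\be$ is strongly critical and $\al=\varphi\xi'\eta'$. Here $f\be$ is $M'$ or
a descendant of $M'$, hence $(K,\Theta)$-closed, and $f\xi',f\eta'<f\be$. So $f\al<f\be$.

\case{Case 3:} $\al=\psi_\ka(a)$ and $\be$ is strongly critical. If $\be=M$, then $f\al$ is
a descendant of $f\be$. If $\be=\psi_\la(c)$, use Lemma \ref{comp} in $B$. Under condition
1, $f\al<f\ka\le f\be$. Under condition 2 the i.h.\ gives $f\al\le f(\be^*)<f\la$, and
$f(\be^*)\sub f\la$ or $f(\be^*)\sub gc$. So $f(\be^*)<f\be$ by (C2). Condition 3 carries
over to the images by the i.h.\ and (\ref{hulltr}).

\smallskip
Finally, $f(\aleph_1)=\tht_{M'}(\Theta+1)$ is the least active element of $T_{\rm M}$. So
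$f$ embeds $B\cap\aleph_1$ into $o(T_{\rm M})$.\qed

\subsection{The range of computable systems}

By Theorem \ref{reg}, $o(T)<\om_1^{\rm CK}$ for every minimal computable system. A simple
construction, made only for this purpose, shows that no smaller bound holds.

\begin{prop}
Let $\rho$ be an infinite recursive ordinal and assume there is a $\rho$-Mahlo cardinal.
Then $o(T)\ge\rho$ for some minimal computable system.
\end{prop}
\proof Fix a recursive well-ordering of $\om$ of type $\rho$, and let $|n|$ be the position
of $n$. Let $\Om_1=\aleph_1$, and let $\Om_2$ be $\rho$-Mahlo. Give $\Om_2$ the label
$\rho$. Suppose $\ka$ has label $r$ and finite stage $c$, with $c=0$ for $\Om_2$. For each
$n$ with $|n|<r$, choose $\tht_\ka(c+n+1)$ to be $|n|$-Mahlo, declare it active, and label
it $|n|$. All other values are least eligible and inactive.

Below each labelled ordinal there are ordinals with every smaller label. So the labelled
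ordinals have order type at least $\rho$. They are infinite and lie in $C(\om,0)$. By (C1)
and (C2), $\tht_{\Om_1}$ is defined and strictly increasing on them.\qed

\section{Conclusion}

The Bachmann property and regularity of Buchholz-style sequences follow from (C1) and (C2)
alone, whichever collapsed ordinals are used as new indices. The Takeuti ordinal is thus no
obstacle, and neither is any other recursive ordinal.

Two things have not been done here. Theorem \ref{kpm} is a lower bound, and we have not
matched particular systems exactly with the ordinals of particular theories. Also, the
systems of \cite{B93,R94,A20} are not literally instances of Definition \ref{system}. They
have further basic functions, and they either restrict the domains of the collapsing
functions or take several values for one index and one stage. Explicit sequences on those
terms themselves would require an analysis of their side conditions.

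\begin{thebibliography}{99}
\bibitem{A20} T.~Arai, A simplified ordinal analysis of first-order reflection,
\emph{J. Symb. Log.} 85 (2020); arXiv:1907.07611.
\bibitem{B93} W.~Buchholz, A note on the ordinal analysis of KPM, in: \emph{Logic
Colloquium '90}, Lecture Notes in Logic 2, 1993, 1--9.
\bibitem{B03} W.~Buchholz, Ordinal notations and fundamental sequences, manuscript, 2003.
\bibitem{BCW94} W.~Buchholz, A.~Cichon, A.~Weiermann, A uniform approach to fundamental
sequences and hierarchies, \emph{Math. Log. Q.} 40 (1994), 273--286.
\bibitem{FW24} D.~Fern\'andez-Duque, A.~Weiermann, Fundamental sequences and fast-growing
hierarchies for the Bachmann--Howard ordinal, \emph{Ann. Pure Appl. Logic} 175 (2024),
103455.
\bibitem{GW26} O.~Gjetaj, A.~Weiermann, Goodstein at the second threshold: an independence
result for $\mathrm{ID}_2$, arXiv:2604.00771.
\bibitem{R94} M.~Rathjen, Proof theory of reflection, \emph{Ann. Pure Appl. Logic} 68
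(1994), 181--224.
\bibitem{S76} D.~Schmidt, Built-up systems of fundamental sequences and hierarchies of
number-theoretic functions, \emph{Arch. Math. Logik Grundlag.} 18 (1976), 47--53.
\bibitem{T} D.~Taranovsky, Ordinal notation, online manuscript, version of 2022.
\bibitem{WW11} A.~Weiermann, G.~Wilken, Ordinal arithmetic with simultaneously defined
theta-functions, \emph{Math. Log. Q.} 57 (2011), 116--132.
\bibitem{W07} G.~Wilken, Ordinal arithmetic based on Skolem hulling, \emph{Ann. Pure Appl.
Logic} 145 (2007), 130--161.
\bibitem{W25} G.~Wilken, Fundamental sequences based on localization, \emph{Ann. Pure Appl.
Logic} (2025), 103658; arXiv:2410.15953. Numbering refers to the arXiv version.
\end{thebibliography}
\end{document}
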